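\documentclass[oribibl]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\newcommand{\mA}{{\cal A}}
\newcommand{\mF}{{\cal F}}
\newcommand{\mP}{{\cal P}}
\newcommand{\mR}{{\cal R}}

\begin{document}

\title{Finding Smallest Tucker Submatrices and Lekkerkerker-Boland Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Lindzey and McConnell showed how to find, in linear time, a minimal forbidden subgraph for interval graphs and a minimal forbidden submatrix for the consecutive-ones property. We give a linear-time algorithm whose subgraph is a smallest one or has at most seven vertices. In a chordal graph we find a smallest one in linear time, which answers a question of Cao, Li and Wu. We also give a linear-time algorithm whose submatrix is a smallest one or has at most four rows. Neither constant can be lowered unless triangles can be detected in linear time.
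\end{abstract}

\section{Introduction}

An {\em interval graph} is a graph whose vertices can be mapped to intervals of a line so that adjacency corresponds to intersection. A binary matrix has the {\em consecutive-ones property} if some permutation of its columns brings together the 1's of each row. A matrix $M$ will have $n$ rows and $m$ columns, and $size(M)$ is $n+m$ plus the number of 1's. A graph will have $n$ vertices and $m$ edges.

The minimal graphs that are not interval graphs were listed by Lekkerkerker and Boland~\cite{LB}, and are called {\em LB graphs}. The minimal matrices without the consecutive-ones property were listed by Tucker~\cite{Tucker}. Lindzey and McConnell~\cite{LM} find an induced LB subgraph in $O(n+m)$ time and a Tucker submatrix in $O(size(M))$ time. Cao, Li and Wu~\cite{CLW} recently gave another linear-time algorithm for the first problem. These algorithms give no guarantee on how their output compares with a smallest obstruction.

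Let $\lambda(G)$ be the least number of vertices of an induced LB subgraph of $G$, and let $\tau(M)$ be the least number of rows of a Tucker submatrix of $M$. Each is infinite if there is no obstruction. When there is one, we show how to find the following deterministically.

\begin{enumerate}
\item In $O(size(M))$ time, a Tucker submatrix with at most $\max\{\tau(M),4\}$ rows. If $\tau(M)\geq 5$, it has both the fewest rows and the fewest columns (Theorem~\ref{thm:tucker}).
\item In $O(size(M)+n^\omega)$ time, a Tucker submatrix with exactly $\tau(M)$ rows (Theorem~\ref{thm:exact}). Here $O(n^\omega)$ is any time bound for multiplying $n\times n$ matrices of word-sized integers.
\item In $O(n+m)$ time, an LB subgraph with at most $\max\{\lambda(G),7\}$ vertices (Theorem~\ref{thm:lb}).
\item In $O(n+m)$ time, an LB subgraph with exactly $\lambda(G)$ vertices, if $G$ is chordal (Theorem~\ref{thm:chordal}).
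\end{enumerate}

The last result answers a question in~\cite[Section 8]{CLW}. Lowering the 4 or the 7 would give a linear-time algorithm for detecting triangles, and lowering the exponent $\omega$ would give one that is faster than matrix multiplication (Proposition~\ref{prop:hard}).

Smallest Tucker submatrices were studied by Dom, Guo and Niedermeier~\cite{DGN}, by Blin, Rizzi and Vialette~\cite{BRV}, and by Ma\v{n}uch and Rafiey~\cite{MR}. The last paper minimizes the number of rows plus columns in $O(me(m^2+e))$ time, where $e$ is the number of 1's. Theorem~\ref{thm:tucker} solves that problem in linear time whenever $\tau(M)\geq 5$.

Our main tool is a circular arrangement of some of the columns, which we call a ring. It is known that excluding small obstructions leads to circular structure. This was shown in~\cite{DGN} for matrices with few 1's per row, and by Cao~\cite{Cao} for prime graphs. Cao's olive-ring decomposition is the closest precedent for rings. We use his algorithm once, to list the maximal cliques of graphs that need not be chordal.

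We leave open how quickly the number of columns can be minimized when $\tau(M)\leq 4$, and the exact complexity of computing $\lambda(G)$ for a non-chordal graph with $\lambda(G)\leq 7$.

\section{Preliminaries}

Time bounds refer to the word RAM. A row is identified with the set of columns where it has a 1, and it {\em avoids} the other columns. A set of rows is {\em conflicting} if it lacks the consecutive-ones property. Two sets are {\em nested} if one contains the other, and they {\em overlap} if they intersect and are not nested. The components of the overlap relation on the rows are the {\em overlap components}.

The Tucker matrices are $M_{IV}$ and $M_V$, which have four rows and six and five columns, and three families with $k$ rows:
\begin{itemize}
\item $M_I(k)$, $k\geq 3$, has the rows $\{i,i+1\}$ for $1\leq i<k$, and $\{k,1\}$;
\item $M_{II}(k)$, $k\geq 4$, has the rows $\{i,i+1\}$ for $1\leq i<k-1$, and the complements of $\{1\}$ and $\{k-1\}$ in $\{1,\ldots,k\}$;
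\item $M_{III}(k)$, $k\geq 3$, has the rows $\{i,i+1\}$ for $1\leq i<k$, and $\{2,\ldots,k-1,k+1\}$.
\end{itemize}
By inspection, the rows of a Tucker submatrix lie in one overlap component, and they overlap pairwise if there are three of them. We always delete empty rows and duplicate rows, using a radix sort.

Three columns $c_1,c_2,c_3$ are an {\em asteroidal triple} of a set $\mF$ of rows if, for each $i$, some $\mP_i\subseteq\mF$ has a connected intersection graph and a union that avoids $c_i$ and contains the other two columns. A set of rows is conflicting if and only if it has an asteroidal triple~\cite{Tucker}.

A {\em hole} is an induced cycle of length at least four, and a graph without holes is {\em chordal}. The LB graphs are the holes and certain chordal graphs with at least six vertices. The two chordal ones with six vertices contain triangles.

\begin{lemma}\label{lem:sides}
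Suppose $\tau(M)\geq 4$ and rows $A,A'$ both overlap a row $B$. Exactly one of the following holds.
\begin{enumerate}
\item $A\cap B$ and $A'\cap B$ are nested, and so are $A\setminus B$ and $A'\setminus B$.
\item $A\cap B$ and $A'\cap B$ are not nested, and are disjoint or have union $B$; moreover $A\setminus B$ and $A'\setminus B$ are disjoint.
\end{enumerate}
If $\tau(M)\geq 5$, the first case is an equivalence relation with at most two classes.
\end{lemma}
\begin{proof}
In any consecutive-ones ordering of the three rows, the first case holds if $A$ and $A'$ extend past the same end of $B$, and the second holds otherwise. If $\tau(M)\geq 5$, there is such an ordering for $B$ and any three other rows. \qed
\end{proof}

We say that $A$ and $A'$ are on the {\em same side} of $B$ in the first case, and on {\em opposite sides} in the second. Rows that share a column outside $B$ are on the same side, and disjoint rows are on opposite sides.

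The next lemma allows our algorithms to report that a small obstruction exists without locating it.

\begin{lemma}\label{lem:extract}
Fix $k$. Consider a property of the graphs in a hereditary class that holds if and only if it holds for some induced subgraph with at most $k$ vertices. If it can be tested in linear time, then such a subgraph can be found in linear time. The same is true for matrices, viewed as bipartite graphs, with either of the bounds $O(size(M))$ and $O(size(M)+n^\omega)$.
\end{lemma}
\begin{proof}
Deal the vertices cyclically into $k+1$ groups in order of decreasing degree. For a matrix, deal the rows and columns separately. Some group can be deleted without losing the property, and $k+1$ tests find one.

Apart from the first $k$ vertices of each deal, the total degree is at most $k+1$ times that of any group. The excepted vertices induce $O(1)$ edges. Thus the deletion shrinks the numbers of edges and of vertices (or of rows and of columns) by a constant factor, up to an additive constant. Repeat until the size is constant, and finish by exhaustive search. The running times form a geometric series. \qed
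\end{proof}

The second reduction below appears in~\cite{Cao,CLW}; the first is its matrix version.

\begin{proposition}\label{prop:hard}
From a graph $H$ with $n$ vertices, one can construct in linear time a matrix $M$ with $n$ rows and a graph $G$ such that each of the conditions $\tau(M)=3$ and $\lambda(G)\leq 6$ holds if and only if $H$ has a triangle.
\end{proposition}
\begin{proof}
Let $M$ be the vertex-edge incidence matrix of $H$. It has no $M_{III}(3)$, which needs a column with three 1's, and its copies of $M_I(3)$ are the triangles of $H$. Obtain $G$ by subdividing each edge of $H$ once. It has no cycle shorter than six, so its only LB subgraphs with at most six vertices are subdivided triangles. \qed
\end{proof}

\section{Searching the overlap graph so that supersets come first}

We need to list each overlap component in an order where
\begin{description}
\item[(O1)] every row except the first overlaps an earlier row, and
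\item[(O2)] no row contains an earlier row.
\end{description}
There may be too many overlapping pairs to examine. Let $\mu(X)$ be the largest cardinality among $X$ and the rows that overlap it. Dahlhaus showed how to compute all values $\mu(X)$ in $O(size(M))$ time~\cite{Dahlhaus,Charbit}. Algorithm~\ref{alg:order} adapts his method for finding the components.

\begin{algorithm}
\KwData{A matrix $M$ with distinct nonempty rows.}
\KwResult{The overlap components, each in an order satisfying (O1) and (O2).}
\While{some row is unlisted}{
 Start a new list, and enqueue a largest unlisted row\;
 \While{the queue is not empty}{
  Remove a largest row $W$ from the queue and append it to the list\;
  Enqueue each row $X$, not enqueued before, that meets $W$ and has $\mu(X)\geq|W|$\;
 }
}
\caption{{\tt OverlapOrder($M$)}\label{alg:order}}
\end{algorithm}

\begin{lemma}\label{lem:order}
{\tt OverlapOrder} is correct and takes $O(size(M))$ time.
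\end{lemma}
\begin{proof}
Once $W$ is processed, every row that overlaps it has been enqueued. Each finished list is therefore a union of components. We show by induction that, when $W$ is listed, it satisfies (O1) and all of its proper supersets are already listed. This is clear for the first row of a list.

Otherwise $W$ was enqueued by a row $W'$, and $W\not\supseteq W'$ by induction. If $W$ overlaps $W'$, then (O1) holds. If $W\subset W'$, then some row $Y$ with $|Y|\geq|W'|$ overlaps $W$. It also overlaps $W'$, so it was enqueued no later than in the same step as $W$. Being larger, it is listed first, and again (O1) holds.

Suppose that $Z\supset W$ is unlisted. Let $X$ be the first row of the current list that is contained in $Z$. It is not the first row of the list, which is at least as large as $Z$. So $X$ overlaps an earlier row $Y$, and $Y$ overlaps $Z$. Then $Z$ was in the queue when the smaller row $X$ was removed, a contradiction.

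For the time bound, keep the rows of each column in order of decreasing $\mu$. The rows to be enqueued form prefixes of these lists, which are discarded after they are scanned. The queue is an array of buckets indexed by cardinality. Inserting $X$ raises the pointer to the last nonempty bucket by at most $|X|$, so its total movement is $O(size(M))$. \qed
\end{proof}

\section{Finding a Tucker submatrix that is smallest or has at most four rows}

Algorithm~\ref{alg:main} gives the outline. For each overlap component, {\tt BuildRing} tries to construct a ring, and it succeeds whenever $\tau(M)\geq 5$. {\tt ScanRing} checks the result and reads a smallest conflicting set from it.

\begin{algorithm}
\KwData{A matrix $M$.}
\KwResult{A report that $\tau(M)\leq 4$, or else a smallest conflicting set, if there is one.}
\For{each component $\mR$ from {\tt OverlapOrder($M$)} with at least two rows}{
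 Call {\tt BuildRing($\mR$)}, and call {\tt ScanRing} on its output\;
 \If{either call fails or a conflicting set of at most four rows is found}{report $\tau(M)\leq 4$ and stop\;}
}
Return the smallest conflicting set found, if any\;
\caption{{\tt SmallestConflict($M$)}\label{alg:main}}
\end{algorithm}

\subsection{Rings}

An {\em arrangement} is a cyclic ordering of some of the columns, which are called {\em live}. The other columns are {\em dead}. We refer to the clockwise direction as right, and write $A^\circ$ for the set of live columns of a row $A$.

A {\em gap} is the place between two consecutive live columns, and a row {\em spans} it if it contains both. A {\em cover} is a set of rows that together span all gaps. An {\em arc} is a nonempty proper subset of the live columns that is cyclically consecutive. The {\em gaps of} an arc are the gaps next to at least one of its columns. Two of them, its {\em ends}, separate it from the other live columns.

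\begin{definition}
An arrangement is a {\em ring} for a set of rows if:
\begin{description}
\item[(R1)] each $A^\circ$ is an arc, and every cover has at least four rows;
\item[(R2)] distinct rows have distinct arcs;
\item[(R3)] for each dead column $s$ that lies in a row, the {\em range} $I(s)=\bigcap_{A\ni s}A^\circ$ is nonempty, and every row whose arc properly contains $I(s)$ contains $s$.
\end{description}
\end{definition}

In a ring, $A^\circ\subseteq B^\circ$ implies $A\subseteq B$, and rows with disjoint arcs are disjoint. Whenever no two rows form a cover, a nonempty intersection of their arcs is an arc. It shares its left end with one of the intersected arcs, and likewise its right end.

\begin{definition}
Let $Z_1,Z_2$ be rows, possibly equal, that contain a dead column $s$. Suppose $K=Z_1^\circ\cap Z_2^\circ$ is an arc with the left end of $Z_1^\circ$ and the right end of $Z_2^\circ$. A {\em bridge} for $(s,K)$ is a set of rows that avoid $s$ and together span all gaps of $K$. We call $Z_1$ and $Z_2$ its {\em centers}.
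\end{definition}

\begin{lemma}\label{lem:conflict}
Suppose each $A^\circ$ is an arc.
\begin{enumerate}
\item A minimal cover with $k\geq 3$ rows contains $M_I(k)$, and only cyclically consecutive arcs in it intersect.
\item Suppose (R1) holds, and no row of a minimal bridge for $(s,K)$ spans both ends of $K$. Let $B_1,\ldots,B_j$ be its rows from left to right. Then only consecutive ones have intersecting arcs, and the bridge and its centers are conflicting, even when restricted to $j+2$ suitable columns.
\end{enumerate}
\end{lemma}
\begin{proof}
By minimality, each row spans a private gap that must be spanned and is spanned by no other row of the set. In a cover, a column between the private gaps of two consecutive rows lies in no third row. The rightmost columns of the arcs give $M_I(k)$.

In the bridge, each row spans a consecutive run of the gaps of $K$, and $j\geq 2$. Only $B_1$ spans the left end and only $B_j$ spans the right end. These two share no live column outside $K$, since otherwise they would form a cover with $Z_1$. The private gaps now show that only consecutive arcs intersect.

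Let $c_0$ and $c_j$ be the live columns just left and just right of $K$. For $0<i<j$, let $c_i$ be the rightmost column of $B_i^\circ$, which lies in $K\cap B_{i+1}$. On the columns $s,c_0,\ldots,c_j$, the sets $\{B_1,\ldots,B_j\}$, $\{Z_1,B_j\}$ and $\{Z_2,B_1\}$ show that $s,c_0,c_j$ is an asteroidal triple. \qed
\end{proof}

\begin{lemma}\label{lem:ring}
In a ring, a set $\mF$ of rows is conflicting if and only if it contains a cover, or a bridge together with its centers.
\end{lemma}
\begin{proof}
A row of a bridge for $(s,K)$ that spanned both ends of $K$ would either form a cover with a center or properly contain $K\supseteq I(s)$. These are excluded by (R1) and (R3), so Lemma~\ref{lem:conflict} gives sufficiency.

Suppose $\mF$ contains neither. Ignore the dead columns that are in no row of $\mF$. For each other dead column $s$, let $K_s$ be the intersection of the arcs of the rows of $\mF$ that contain $s$. Some gap of $K_s$ is spanned by no row of $\mF$ that avoids $s$. Insert $s$ in such a gap.

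It remains to order the columns inserted in one gap $g$. First place those for which $g$ is the right end of $K_s$, then those for which it is not an end, and then those for which it is the left end. A row of $\mF$ that spans $g$ contains all of them. A row whose arc has right end $g$ contains only columns of the first group. Such rows form a chain under inclusion, so we can order that group to make each of them contain a prefix of it. The last group is symmetric. No other row of $\mF$ contains any of these columns.

Every row of $\mF$ is now cyclically consecutive. Some original gap is spanned by no row of $\mF$. Cutting there, after the first group, gives a consecutive-ones ordering. \qed
\end{proof}

\subsection{{\tt BuildRing}}

A standard consecutive-ones test adds rows in an order satisfying (O1) and refines an ordered partition of the columns~\cite{FG,McConnell}. {\tt BuildRing} (Algorithm~\ref{alg:build}) does the same on a circle, but columns that obstruct a new row are declared dead.

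It works on the columns of the component and one {\em dummy} column, which is in no row. Let $\mA$ be the set of rows added so far. Two columns are in the same {\em class} if they lie in the same rows of $\mA$. Each class is wholly live or wholly dead, and during the construction we treat a live class as a single column. The {\em ends of a row} are the ends of its arc, so there are $2|\mA|$ ends, counted with multiplicity.

The next row $X$ {\em hits} the classes that it meets. The hit classes cut the circle into {\em regions}. A region consists of the gaps and classes strictly between two cyclically consecutive hit classes.

\begin{algorithm}
\KwData{An overlap component $\mR$ in an order satisfying (O1) and (O2).}
\KwResult{Failure or an arrangement; a ring if $\tau(M)\geq 5$.}
Let $A,A'$ be the first two rows, and let $\mA=\{A,A'\}$\;
Arrange $A\setminus A'$, $A\cap A'$, $A'\setminus A$ and the remaining class in this cyclic order\;
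\For{each further row $X$}{
 Fail if $X$ has a dead column\;
 Find a region $\rho$ that holds at least $|\mA|$ ends, and fail if there is none\;
 Let $J$ be the sequence of live classes outside $\rho$\;
 Split the first and last classes of $J$ by $X$, with the columns of $X$ facing inward\;
 In all other classes of $J$, declare the columns outside $X$ dead\;
 Add $X$ to $\mA$\;
}
Order the columns within each live class arbitrarily\;
\caption{{\tt BuildRing($\mR$)}\label{alg:build}}
\end{algorithm}

{\bf Example:} {\em Let $Z=\{1,2,3,s\}$ and $B_i=\{i-1,i\}$ for $1\leq i\leq 4$, and let $d$ be the dummy. After $Z,B_1,B_4,B_2$ are added, the cyclic order is $(d,4,3,s,2,1,0)$. For $B_3$, the region containing $s$ holds two ends and the other holds six. So $s$ dies, with range $\{1,2,3\}$, and $B_1,\ldots,B_4$ is a bridge with the single center $Z$.}

\medskip
Through Lemma~\ref{lem:buildcorrect}, assume $\tau(M)\geq 5$. We prove the following invariants, which hold initially. They refer only to rows of $\mA$.
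\begin{description}
\item[(I1)] Each $A^\circ$ is an arc, and no two rows form a cover.
\item[(I2)] If a dead column $s$ lies in a row, then $I(s)$ is nonempty, the rows that avoid $s$ span all gaps of $I(s)$, and none of them spans both of its ends. If a dead column lies in no row, then $\mA$ is a cover.
\end{description}

\begin{lemma}\label{lem:cons}
The invariants imply the following for the rows of $\mA$.
\begin{enumerate}
\item Every cover has at least five rows.
\item If $Y$ avoids a dead column $s$ and contains $I(s)$, then $Y^\circ=I(s)$, and no row containing $s$ has this arc.
\item The arrangement is a ring. In particular, overlapping rows have overlapping arcs.
\item If $A$ and $A'$ overlap, some live class is in neither.
\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 follows from (I1) and Lemma~\ref{lem:conflict}. In part 2, if $Y^\circ\neq I(s)$, then $Y$ spans one end of $I(s)$ and forms a bridge with a row that spans the other. If $Y^\circ=I(s)=Z^\circ$ and $s\in Z$, then $Y$ and two rows that span the ends form a bridge with the single center $Z$. In both cases Lemma~\ref{lem:conflict} gives a conflicting set of at most four rows.

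Parts 1 and 2 give (R1) and (R3). Two distinct rows with the same arc would differ in a dead column, contrary to part 2, so (R2) holds. If part 4 fails, the dummy is dead and $\mA$ is a cover. Since $A$ and $A'$ leave only one gap unspanned, there is a cover with three rows. \qed
\end{proof}

\begin{lemma}\label{lem:nodead}
If the invariants hold, the next row $X$ has no dead column.
\end{lemma}
\begin{proof}
Suppose $s\in X$ is dead. By (O2), $X$ overlaps every row of $\mA$ that it meets and that avoids $s$. We use the following rule.

\begin{quote}
Let $B,B'\in\mA$ overlap and avoid $s$. If $X$ and $B'$ are on the same side of $B$, then $B'\setminus B\subseteq X$, and $X$ and $B$ are on opposite sides of $B'$.
\end{quote}
Indeed, $X\setminus B$ and $B'\setminus B$ are nested, and only the first contains $s$. Hence $X\cap B'$ and $B\cap B'$ are proper subsets of $B'$ with union $B'$, and they are not nested.

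{\em Case 1: $s$ is in no row of $\mA$.} Take a minimal cover $B_1,\ldots,B_k$, indexed cyclically. The rows $B_{i-1}$ and $B_{i+1}$ are disjoint, so they are on opposite sides of $B_i$. If $X$ meets $B_i$, it is on the side of one of them, say $B_{i+1}$. Two applications of the rule give
\[ X\supseteq(B_{i+1}\setminus B_i)\cup(B_{i+2}\setminus B_{i+1})\supseteq B_{i+2}, \]
contrary to (O2). So $X$ has no live column.

{\em Case 2: $s$ is in a row of $\mA$.} Take a minimal bridge $B_1,\ldots,B_j$ for $(s,I(s))$, with centers $Z_1,Z_2$. If a row containing $s$ has arc $I(s)$, use it as both centers. We have $j\geq 3$ because $\tau(M)\geq 5$. Define $c_0,\ldots,c_j$ as in the proof of Lemma~\ref{lem:conflict}.

The center $Z_2$ overlaps $B_j$. Outside $B_j$, it shares $c_{j-2}$ with $B_{j-1}$ and $s$ with $X$. So if $X$ meets $B_j$, it is on the side of $B_{j-1}$. Symmetrically, if $X$ meets $B_1$, it is on the side of $B_2$. Thus if $X$ meets any $B_i$, it is on the side of a neighbor in the bridge, say $B_{i+1}$. Repeated use of the rule puts $X$ and $B_{j-1}$ on opposite sides of $B_j$, a contradiction. Therefore $X$ meets no row of the bridge.

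Suppose $X\not\subseteq Z_1$. Then $X$ overlaps $Z_1$, on the side opposite to $B_1$. If $Z_1=Z_2$, three pairwise disjoint rows $X,B_1,B_j$ overlap it, contrary to Lemma~\ref{lem:sides}. Otherwise $c_0\in Z_2\setminus Z_1$ and $c_j\in Z_1\setminus Z_2$, so $Z_2$ overlaps $Z_1$ on the side of $B_1$. The sets $X\cap Z_1$ and $Z_2\cap Z_1$ share $s$, so their union is $Z_1$. This puts $c_j$ in $X\cap B_j$, a contradiction. By symmetry, $X\subseteq Z_1\cap Z_2$. The live columns of this set lie in the bridge, so $X$ again has no live column.

By (O1), some $Y\in\mA$ contains a column $t\in X$ and avoids a column $t'\in X$. Both are dead. Case 2, applied to $t$, shows that its centers contain $t'$, so $I(t')\subseteq I(t)\subseteq Y^\circ$. By Lemma~\ref{lem:cons}(2), these three sets are equal. Then $Y$ is the center used for $t$, and $t'\in Y$, a contradiction. \qed
\end{proof}

A row of $\mA$ that overlaps $A\in\mA$ spans exactly one end of $A$. Two such rows that span the same end share a column outside $A$. Two that span different ends have intersections with $A$ that are not nested. Since at least one row of $\mA$ overlaps $A$, this matches the two sides of $A$ with its two ends. If $X$ overlaps $A$, call the end of $A$ matched with the side of $X$ {\em near}. All other ends of rows of $\mA$ are {\em far}.

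The ends of two overlapping rows $A,A'\in\mA$ cut the circle into four {\em quadrants}, which are nonempty by Lemma~\ref{lem:cons}.

\begin{lemma}\label{lem:region}
If the invariants hold, exactly one region $\rho$ holds at least $|\mA|$ ends. It holds all far ends and all quadrants that $X$ does not meet. If $A,A'\in\mA$ overlap and their ends that bound $A^\circ\cap A'^\circ$ are both near, then $A\cap A'\subseteq X$.
\end{lemma}
\begin{proof}
Let $A,A'\in\mA$ overlap, and take a consecutive-ones ordering of the three rows $A,A',X$. Up to reversal, it shows the four ends of $A$ and $A'$ in the same order as the circle does. By the definition of sides, the ends that $X$ spans in this ordering are exactly the near ones. This proves the last assertion.

By (O2), $X$ spans none of the four ends, one of them, or two consecutive ones. Accordingly, it meets one, two or three consecutive quadrants. In each case the remaining quadrants form one stretch of the circle, and the far ends of $A$ and $A'$ are the ends that bound them. So these quadrants and far ends lie in one region. Every row has a far end and $\mA$ is connected under overlap. Hence this is the same region $\rho$ for all pairs, and it holds at least $|\mA|$ ends.

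Every gap is an end, since it separates two classes. If a second region held $|\mA|$ ends, there would be only two regions, and every row would have a near end. But then $X$ would meet three quadrants of an overlapping pair, giving at least three regions. \qed
\end{proof}

\begin{lemma}\label{lem:buildcorrect}
If $\tau(M)\geq 5$, {\tt BuildRing} returns a ring.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:cons}--\ref{lem:region}, it suffices to show that adding $X$ preserves the invariants. After the step there are three kinds of gaps: those of $\rho$, which are unchanged; those created by splitting the first or last class of $J$; and those formed from one or more gaps inside $J$. Since $\rho$ contains a quadrant, $X^\circ$ is an arc, and $X$ spans exactly the gaps of the third kind.

Every quadrant keeps a live column, because it meets $X$ or lies in $\rho$. So the old rows still have arcs, no two of them form a cover, and two of their arcs that intersected still intersect. An old row does not form a cover with $X$, because it has an end in $\rho$. This proves (I1). It also shows that ranges are nonempty, since each is the intersection of two old arcs. Note that an old row that spans a merged gap spanned all the gaps merged into it; otherwise it would now contain every live column.

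Let $s$ be dead after the step, so $s\notin X$. Let $K$ be the intersection, before the step, of the arcs of the rows containing $s$, or the whole circle if there are none. If $s$ has just died, let $V$ be its former class.

We claim that, before the step, every gap of $K$ was spanned by a row avoiding $s$, except the two gaps next to $V$. If $s$ was already dead, this is (I2), without exceptions. Otherwise, suppose the claim fails at $g$. Let $T$ be the nonempty stretch of classes of $K$ between $V$ and $g$. A row containing $s$ contains $T$. A row avoiding $s$ spans neither end of $T$, so its arc is inside $T$ or disjoint from it. Some arc is inside $T$, because the classes of $T$ differ from $V$. By connectivity under overlap, all arcs are inside $T$. This is impossible if $s$ lies in a row. If it does not, the neighbor of $V$ outside $T$ lies in some row, which is again a contradiction.

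Now consider a gap of the new range of $s$, or any gap if $s$ is in no row. If it is of the first kind, it is spanned by a row avoiding $s$, by the claim. If it is of the second kind, it splits a class of $K$ other than the class of $s$. That class lies in a row avoiding $s$, which spans the gap. If it is of the third kind, $X$ spans it.

Finally, let $s$ lie in a row. Choose $Z_1,Z_2\ni s$ with the left and right ends of $K$, equal if possible. An old row that avoids $s$ and spans both ends of the new range spanned both ends of $K$. If $s$ was already dead, this contradicts (I2). Otherwise the row misses $V\subseteq K$, so it formed a cover with $Z_1$, contrary to (I1). If $X$ spans both ends of the new range, then the left end of $Z_1$ and the right end of $Z_2$ are outside $\rho$, hence near. Then $Z_1\neq Z_2$, so they overlap, and Lemma~\ref{lem:region} gives $s\in Z_1\cap Z_2\subseteq X$, a contradiction. This proves (I2). \qed
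\end{proof}

\begin{lemma}\label{lem:buildtime}
On any input, {\tt BuildRing} takes time linear in the size of $\mR$.
\end{lemma}
\begin{proof}
Keep the live classes in a doubly-linked cycle, with the number of ends at each gap. Finding and splitting the hit classes takes $O(|X|)$ time.

To find $J$, scan the classes within distance $1,2,4,\ldots$ of one hit class. Stop when the window contains all hit classes and at most $|\mA|$ ends lie between the first and the last of them. If the window reaches around the circle, test every region. This takes $O(|J|)$ time, since $J$ did not fit in the preceding window, or one scan of the circle in case of failure. Each class of $J$ is hit or dies, so the total time is linear. \qed
\end{proof}

\subsection{{\tt ScanRing}}

For a ring, let $\gamma$ be the least size of a cover and $\beta$ the least size of a bridge. Let $\kappa$ be the least size of a bridge together with its centers. Then $\kappa=\beta+1$ if some bridge of size $\beta$ has a single center, and $\kappa=\beta+2$ otherwise. By Lemma~\ref{lem:ring}, a smallest conflicting set has $\min\{\gamma,\kappa\}$ rows. The procedure {\tt ScanRing} is given by the following proof.

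\begin{lemma}\label{lem:scan}
In linear time, one can test whether an arrangement is a ring and, if it is, find sets that attain $\gamma$, $\beta$ and $\kappa$, when these are finite.
\end{lemma}
\begin{proof}
Scanning the rows and sorting their endpoints checks that they have distinct arcs. Number the live columns $1,\ldots,w$ and unroll the circle, keeping the copies of each arc that meet $[0,3w]$. Write $l(B)$ and $r(B)$ for the first and last positions of an interval $B$.

Let $N(a,x)$ be an interval with largest $r$ among those with $a<l\leq x$. A range-maximum structure~\cite{BF} finds it in constant time after linear preprocessing. Make $N(l(B),r(B))$ the parent of $B$ if it ends after $B$. This defines a forest.

A shortest chain of intervals that spans a run of gaps is found greedily. Having reached $x$, take an allowed interval with $l\leq x$ and largest $r$. If the allowed intervals are those with $l>a$, then the choices after $B=N(a,x)$ can be taken to be the successive ancestors of $B$. This is because no interval with $a<l\leq l(B)$ ends after $B$.

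{\em Queries.} The {\em value} of a query $(B,t,h)$, where $h\leq 3$, is $h$ plus the number of parent steps needed to get from $B$ to an interval with $r\geq t$. The least value in a batch can be found in linear time. Traverse the forest, keeping the current root path in an array. Maintain a strict upper bound on the values still of interest, initially the number of nodes plus four. For a query at the current node, one look at an ancestor tells whether it beats this bound. If so, lower the bound and look again. The bound decreases only linearly many times.

{\em Covers.} A minimal cover containing $B$ unrolls to a chain whose other intervals start after $l(B)$. So $\gamma$ is the least value of $(B,l(B)+w,1)$ over intervals with $1\leq l(B)\leq w$. This also checks (R1).

{\em Condition (R3).} Compute each $I(s)$ by intersecting arcs one at a time. We must compare the number of rows whose arcs properly contain $I(s)$ with the number of such rows that contain $s$. The second number comes from the list of $s$. For the first, take each live column $p$, and sort the arcs containing $p$ and the ranges starting at $p$ by how far they extend to the right. One radix sort does this for all $p$. A scan then counts the arcs containing each range, and finds the arc equal to it, if any.

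{\em Bridges.} Every bridge for $s$ is also a bridge for $(s,I(s))$. It therefore suffices to consider the linearly many pairs $(s,K)$ where $K$ is $I(s)$ or the arc of a row containing $s$. Unroll so that $I(s)=[p,q]\subseteq K=[a,b]$. By (R1) and (R3), an interval that meets $K$ belongs to a row containing $s$ if and only if it contains $[p,q]$, except possibly when it equals $[p,q]$.

The first greedy choice thus ends at $x_1=\max\{r(B): l(B)<a,\ r(B)<q\}$. Discard the pair unless $x_1\geq p$. No bridge of size $\beta$ is lost, since each row of such a bridge spans a gap of $I(s)$. Let $y=q$ if $[p,q]$ is the interval of a row avoiding $s$, and otherwise let $y=\max\{r(B): l(B)\leq p,\ r(B)<q\}$. The second choice ends at
\[ x_2=\max\{y,\ r(N(p,x_1))\}, \]
where an undefined term is omitted. If $x_2>b$, the bridge has two rows. Otherwise only intervals starting after $p$ can make further progress, and all those that start by $b$ avoid $s$. If $N(p,x_2)$ exists and ends after $x_2$, the size of the bridge is the value of $(N(p,x_2),b+1,3)$. If not, there is no bridge.

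It remains to find $x_1$ and $y$. Record at each position the least $l$ of an interval ending there. For each row $Z$, one scan of its arc tabulates, for every position $q$ in it, the last earlier position in it at which an interval with $l<l(Z)$ ends. The same scan does this for $l\leq l(Z)$. Each of $a$ and $p$ is the first position of a row containing $s$, so the tables give $x_1$ and $y$.

One batch of queries, for the ranges, gives $\beta$. A second batch, for the arcs of rows, tells whether a bridge of size $\beta$ has a single center. The sets themselves are recovered by following parents. \qed
\end{proof}

\begin{theorem}\label{thm:tucker}
Given a matrix $M$ without the consecutive-ones property, a Tucker submatrix with at most $\max\{\tau(M),4\}$ rows can be found in $O(size(M))$ time. If $\tau(M)\geq 5$, no Tucker submatrix has fewer rows or fewer columns than the one found.
\end{theorem}
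\begin{proof}
By Lemmas~\ref{lem:order}, \ref{lem:ring} and~\ref{lem:buildcorrect}--\ref{lem:scan}, {\tt SmallestConflict} is correct and takes linear time. In particular, it decides whether $\tau=\tau(M)$ is at most four. If so, apply Lemma~\ref{lem:extract} with $k=10$.

Let $\tau\geq 5$. No Tucker matrix has fewer columns than rows. If some component has $\gamma=\tau$ or $\beta+2=\tau$, Lemma~\ref{lem:conflict} gives a conflicting $\tau\times\tau$ submatrix, which must be a Tucker matrix.

Otherwise, every conflicting set of $\tau$ rows consists of a single center $Z$ and a minimal bridge $B_1,\ldots,B_{\tau-1}$. It does not contain $M_I(\tau)$, because $B_2\subset Z$. It does not contain $M_{II}(\tau)$, which has two rows that meet all the others, because each $B_i$ is disjoint from another row of the bridge. So every Tucker submatrix has at least $\tau+1$ columns, and Lemma~\ref{lem:conflict} gives one with $\tau$ rows and $\tau+1$ columns. \qed
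\end{proof}

\section{Finding a Tucker submatrix with three rows}

To minimize the number of rows in all cases, it remains to decide whether $\tau(M)=3$. We do this from the numbers $|A\cap B|$, which we compute in constant amortized time per pair.

Order the rows so that none contains an earlier one. Suppose we are given, for each row $B$, a sorted list $E(B)$ of earlier rows that includes all those meeting $B$. For $c,c'\in B$, let $\Delta_B(c,c')$ be the set of earlier rows that contain exactly one of $c$ and $c'$.

\begin{definition}
A {\em tree for $B$} is a tree in which each column of $B$ is placed at a node, and every node of degree at most two holds a column. Its edges are labeled with disjoint nonempty sets of earlier rows, so that $\Delta_B(c,c')$ is the union of the labels on the path from $c$ to $c'$.
\end{definition}

By Buneman's theorem~\cite{Buneman}, such a tree exists if and only if no two earlier rows cut $B$ into four nonempty parts, and it is then unique. The same holds for any subset of the columns of $B$. Each earlier row contains $B$, misses it or overlaps it, so by Lemma~\ref{lem:sides} the tree $T_B$ exists if $\tau(M)\geq 4$.

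We construct the trees in order. The main step, Algorithm~\ref{alg:link}, connects the columns of $B$ by links whose sets $\Delta_B$ have small total size. As a sentinel, we put at the front of each $E(B)$ a row that contains every column and whose tree has one node. A row {\em separates} a set of columns if it contains some but not all of them.

\begin{algorithm}
\KwData{A row $B$, the list $E(B)$, and the trees of the earlier rows.}
\KwResult{A spanning tree of links on the columns of $B$, with $\Delta_B$ for each link.}
Make each $c\in B$ active, with $\delta(c)=0$, and mark the rows of $E(B)$ unseen\;
\For{each $A\in E(B)$, from last to first, that contains an active column}{
 Let $C$ be the set of active columns in $A$\;
 \If{$|C|\geq 2$}{
  Traverse the subtree of $T_A$ spanned by $C$, and link consecutive columns of $C$\;
 }
 Mark $A$ and the earlier rows than $B$ that separate $C$ as seen; let $f$ count the new marks\;
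 Choose $c\in C$ with least $\delta(c)$, add $f$ to $\delta(c)$, and deactivate the rest of $C$\;
}
\caption{{\tt LinkColumns($B$)}\label{alg:link}}
\end{algorithm}

\begin{lemma}\label{lem:link}
If $\tau(M)\geq 4$, {\tt LinkColumns($B$)} takes $O(|B|+|E(B)|)$ time, including the time to list the sets $\Delta_B$.
\end{lemma}
\begin{proof}
Each column has a sorted list of its rows, and the entry for $A$ points to the node of the column in $T_A$. An active column keeps a cursor in this list and waits in a bucket at the next row that contains it. So $C$ is available when $A$ is reached, and an iteration with $|C|\leq 1$ takes constant time.

Let $|C|\geq 2$, and let $\sigma$ be the number of rows before $B$ that separate $C$. The subtree spanned by $C$ has at most $\sigma$ edges. As in~\cite{BL}, it is found in $O(|C|+\sigma)$ time by climbing from the nodes of $C$ in rotation, stopping each climb at a visited node, until one climb remains. No row between $A$ and $B$ contains two active columns. For a link $cc'$, the set $\Delta_B(c,c')$ therefore consists of $\Delta_A(c,c')$ and the entries between $A$ and $B$ in the lists of $c$ and $c'$. Each separating row is listed at most twice, so the iteration takes $O(|C|+\sigma)$ time.

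We claim that $\sigma\leq f+\sum_{c\in C}\delta(c)$, with $\delta$ taken before the update. Let $Y$ separate $C$, and suppose it was first seen in the earlier iteration for $A'$. It was counted in $\delta(c)$, where $c$ is the only column of $A'$ that remained active. It suffices to show that $C$ meets $A'$, since then $c\in C$. This is clear if $Y=A'$. Otherwise $Y$ separates $A'\cap B$. It cannot also separate $B\setminus A'$, since $Y$ and $A'$ do not cut $B$ into four parts. So again $C$ meets $A'$.

By the choice of the surviving column, $\sum_{c\in C}\delta(c)$ is at most twice the sum over the columns being deactivated. Each column is deactivated at most once, and the values $f$ total at most $|E(B)|$. Hence the values $\sigma$ total at most $3|E(B)|$, and the values $|C|\geq 2$ total at most $2|B|$. \qed
\end{proof}

\begin{lemma}\label{lem:gram}
In $O(size(M)+\sum_B|E(B)|)$ time, one can either determine that $\tau(M)=3$, or compute all trees $T_B$ and all numbers $|A\cap B|$ for $A\in E(B)$.
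\end{lemma}
\begin{proof}
For each $B$ in order, run {\tt LinkColumns}. If it exceeds the bound of Lemma~\ref{lem:link}, then $\tau(M)=3$. Otherwise build $T_B$ from a single node, adding a column $c'$ after a column $c$ to which it is linked.

Suppose a tree exists for the enlarged set of columns. By uniqueness, the current tree is obtained from it by deleting $c'$, then an empty leaf if one arises, and then suppressing an empty node of degree two if one arises. So the rows of $\Delta_B(c,c')$ that already occur in labels fill the labels of a path starting at $c$, except that they may fill only part of the last label. Check this by counting them on each edge and counting the marked edges at each node. If the check fails, then $\tau(M)=3$.

If the check succeeds, subdivide the last edge if necessary. Place $c'$ at the end of the path, or on a new leaf attached there if $\Delta_B(c,c')$ has further rows with which to label the new edge. This gives a valid tree in $O(1+|\Delta_B(c,c')|)$ time.

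Root $T_B$ at a column $c$. If $A$ labels an edge with $q$ columns below it, then $|A\cap B|$ is $|B|-q$ if $c\in A$, and $q$ otherwise. If $A$ is in no label, the same holds with $q=0$. \qed
\end{proof}

The next proof is a weighted form of triangle detection by matrix multiplication~\cite{IR}.

\begin{theorem}\label{thm:exact}
Given a matrix $M$ with $n$ rows and without the consecutive-ones property, a Tucker submatrix with $\tau(M)$ rows can be found in $O(size(M)+n^\omega)$ time.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:tucker} and Lemma~\ref{lem:extract}, it suffices to decide whether $\tau(M)=3$. Order the rows by decreasing cardinality, and let $E(B)$ contain all earlier rows. Lemma~\ref{lem:gram} settles the question or gives all distances $d(A,B)=|A|+|B|-2|A\cap B|$.

If three pairwise overlapping rows have a consecutive-ones ordering, they can be named so that $A\cap C\subseteq B\subseteq A\cup C$. Conversely, these inclusions exclude both $M_I(3)$ and $M_{III}(3)$. They are equivalent to $d(A,C)=d(A,B)+d(B,C)$. So if $a,b,c$ are the three distances, Heron's product
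\begin{multline*}
(a+b+c)(a+b-c)(a-b+c)(-a+b+c)\\
=2(a^2b^2+b^2c^2+c^2a^2)-(a^4+b^4+c^4)
\end{multline*}
is zero if the rows are not conflicting, and is positive otherwise, by the triangle inequality.

Let $D_k$ be the $n\times n$ matrix with entry $d(A,B)^k$ if $A$ and $B$ overlap, and 0 otherwise. The sum of the products over all pairwise overlapping triples is
\[ \operatorname{tr}(D_2D_2D_0)-\tfrac12\operatorname{tr}(D_4D_0D_0). \]
It is positive if and only if $\tau(M)=3$. All entries have $O(\log size(M))$ bits, so it can be computed in $O(n^\omega)$ time. \qed
\end{proof}

\section{Finding a smallest Lekkerkerker-Boland subgraph}

The {\em clique matrix} of $G$ is the incidence matrix of its vertices (rows) and maximal cliques (columns). Two rows intersect exactly when their vertices are adjacent, and we identify rows with vertices.

The clique matrix of an induced subgraph is a submatrix of that of $G$. Hence the vertices of a hole are conflicting. A vertex is {\em simplicial} if it lies in just one maximal clique. A chordal LB graph has three simplicial vertices, and its other vertices are conflicting~\cite{Tucker,LM}. Lindzey and McConnell showed how to go back from a conflicting set to an LB subgraph when $G$ is chordal. We need a version for all graphs.

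\begin{lemma}\label{lem:complete}
Let maximal cliques $K_1,K_2,K_3$ be an asteroidal triple of a set $\mF$ of rows of the clique matrix of $G$, witnessed by $\mP_1,\mP_2,\mP_3$.
\begin{enumerate}
\item Either some $x_i\in K_i$ has no neighbor in $\mP_i$, or a subset of $\mP_i$ and two vertices of $K_i$ form a hole.
\item If $x_1,x_2,x_3$ all exist, then $\mF\cup\{x_1,x_2,x_3\}$ does not induce an interval graph.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\mP_i$ is connected and disjoint from $K_i$. If $x_i$ does not exist, take a minimal connected $P\subseteq\mP_i$ in which every vertex of $K_i$ has a neighbor. Since $K_i$ is maximal, $|P|\geq 2$. So $P$ has two vertices $p,p'$, each of which can be removed without disconnecting it. By minimality, there are $u,u'\in K_i$ whose only neighbors in $P$ are $p$ and $p'$, respectively. They form a hole with a shortest path from $p$ to $p'$ in $P$.

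For part 2, if $j\neq i$ then $\mP_i$ meets $K_j$, so $x_j$ lies in $\mP_i$ or has a neighbor there. In particular, the three vertices are distinct. If they are pairwise nonadjacent, each two are joined by a path that avoids the neighbors of the third, which is impossible in an interval graph.

Suppose instead that $x_1x_2$, say, is an edge. Then neither vertex lies in $\mP_1\cup\mP_2$. This set is connected, because both parts meet $K_3$. It contains a neighbor of $x_1$ and a neighbor of $x_2$, but no common neighbor. A shortest path in it between the two neighborhoods forms a hole with $x_1$ and $x_2$. \qed
\end{proof}

\begin{lemma}\label{lem:given}
Given a graph $G$ and its clique matrix $M$, one can find an LB subgraph with at most $\max\{\lambda(G),7\}$ vertices, or determine that there is none, in time linear in their sizes.
\end{lemma}
\begin{proof}
If $\tau(M)\leq 4$, find a Tucker submatrix with at most four rows by Theorem~\ref{thm:tucker}. Lemma~\ref{lem:complete} gives a non-interval subgraph with at most seven vertices. This takes linear time, since each $\mP_i$ has $O(1)$ subsets. Search it exhaustively for an LB subgraph.

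Otherwise we have a ring for each overlap component with at least two rows. Let $\gamma$ and $\kappa$ be the minima over all of them. A minimal cover has at least five rows, so it induces a hole, by Lemma~\ref{lem:conflict}. A center meets every row of a minimal bridge, and there are at least three of these.

The vertices of a hole therefore cannot include a bridge with its centers. By Lemma~\ref{lem:ring} they include a cover, so every hole has at least $\gamma$ vertices. The nonsimplicial vertices of a chordal LB subgraph cannot include a cover, so there are at least $\kappa$ of them. Hence $\lambda(G)\geq\min\{\gamma,\kappa+3\}$, and there is no LB subgraph if this is infinite.

If $\gamma\leq\kappa+3$, return a smallest cover. Otherwise let $\mF$ attain $\kappa$, and take its asteroidal triple from Lemma~\ref{lem:conflict}. There is no hole with at most $\kappa+3$ vertices, so the vertices $x_1,x_2,x_3$ of Lemma~\ref{lem:complete} exist. We find them by marking the neighbors of each $\mP_i$. Together with $\mF$, they induce a non-interval graph with at most $\kappa+3\leq\lambda(G)$ vertices. It is a smallest LB subgraph. \qed
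\end{proof}

In general the clique matrix is too large to compute. A {\em module} is a set of vertices that have the same neighbors outside the set. A graph with at least four vertices is {\em prime} if its only nonempty modules are the singletons and the whole vertex set. Every LB graph except the hole $C_4$ is prime. We use the following consequence of Cao's decomposition theorem, whose output in the second case is a decomposition with one bag for each maximal clique.

\begin{lemma}\label{lem:cao}{\rm\cite[Theorem 1.8 of the arXiv version]{Cao}}
Given a prime graph, one can in linear time either find an LB subgraph with at most seven vertices or list all maximal cliques.
\end{lemma}

\begin{theorem}\label{thm:lb}
Given a graph $G$ that is not an interval graph, an induced LB subgraph with at most $\max\{\lambda(G),7\}$ vertices can be found in $O(n+m)$ time.
\end{theorem}
\begin{proof}
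Compute the modular decomposition tree in linear time~\cite{MS}. The children of each internal node partition it into modules. One vertex from each child induces its {\em quotient}, which is prime, complete or edgeless. The quotients have total size $O(n+m)$. Apply Lemmas~\ref{lem:cao} and~\ref{lem:given} to each prime quotient, and stop if an LB subgraph with at most seven vertices is found.

Let $H$ be a smallest LB subgraph, and consider the lowest node that contains it. Each child meets $H$ in a module of $H$. If no child contains two vertices of $H$, then $H$ has a copy in the quotient, which must be prime. In that case the smallest subgraph we have found has $\lambda(G)$ vertices.

Otherwise $H=C_4$, and some child contains exactly two of its vertices, which are nonadjacent. The other two lie in one other child or in two nonadjacent children. Thus some child that is not a clique is adjacent to another such child, or is not simplicial in the quotient. Conversely, either situation yields a $C_4$.

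To test for them, compute bottom-up a nonadjacent pair in each node that has one. The nonsimplicial vertices of the prime quotients are known from their clique matrices, and the other quotients have none. If either situation occurs, recover one $C_4$ in linear time and return it. \qed
\end{proof}

For chordal graphs, the trees of the previous section remove the exception.

\begin{theorem}\label{thm:chordal}
Given a chordal graph $G$ that is not an interval graph, an induced LB subgraph with $\lambda(G)$ vertices can be found in $O(n+m)$ time.
\end{theorem}
\begin{proof}
The clique matrix $M$ of a chordal graph can be computed in linear time. So can a {\em clique tree}, which is a tree on the columns in which every row induces a subtree~\cite{BP}. Since $\lambda(G)\geq 6$, Lemma~\ref{lem:given} gives the result unless $\lambda(G)=6$. By Lemma~\ref{lem:complete} and the remarks before it, $\lambda(G)=6$ if and only if $\tau(M)=3$. By Lemma~\ref{lem:extract}, applied to chordal graphs, it suffices to decide this in $O(n+m)$ time.

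Root the clique tree, and let $t(B)$ be the highest column of row $B$. Order the rows by increasing depth of $t(B)$, breaking ties by decreasing cardinality. No row contains an earlier one, and the earlier rows that meet $B$ are exactly those that contain $t(B)$. Use these as $E(B)$, so that $\sum_B|E(B)|\leq m$. Lemma~\ref{lem:gram} settles the question or gives all trees and intersection sizes.

Three conflicting rows overlap pairwise. If $B$ is the last of them, the other two occur in labels of $T_B$. Root $T_B$ at $t(B)$. For a row $A$ in a label, $B\setminus A$ is then the set of columns below its edge. If $T_B$ has three leaves other than the root, a column from each and a row from each of their edges form $M_I(3)$. So assume that it has at most two paths from the root to a leaf.

If $A$ and $A'$ are on a common path, then $A\cap B$ and $A'\cap B$ are nested. The rows $A,A',B$ have a consecutive-ones ordering if and only if $A\setminus B$ and $A'\setminus B$ are nested too. If $A$ and $A'$ are on different branches below the fork, then $A\cap B$ and $A'\cap B$ are not nested and have union $B$. There is an ordering if and only if $A\setminus B$ and $A'\setminus B$ are disjoint. In both cases necessity is Lemma~\ref{lem:sides}. For sufficiency, place $A$ and $A'$ at the same end of $B$ or at opposite ends, respectively.

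It therefore suffices to sort the rows on each path by $|A\setminus B|$ and check that consecutive sets $A\setminus B$ are nested. If there is a fork, we also check that the largest of these sets on the two branches are disjoint. Each check needs only the number
\[ |(A\setminus B)\cap(A'\setminus B)|=|A\cap A'|-|A\cap A'\cap B|. \]
The last term is $\min\{|A\cap B|,|A'\cap B|\}$ on a common path, and $|A\cap B|+|A'\cap B|-|B|$ across the fork. Over all $B$, there are $O(m)$ checks. One radix sort orders all the paths, and another retrieves all the required values $|A\cap A'|$. The total time is $O(n+m)$. \qed
\end{proof}

\end{document}
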